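\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Marcinkiewicz-Zygmund inequalities of weak type]{Marcinkiewicz-Zygmund inequalities with H\"older exponents and at the weak type endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vector-valued inequalities, multilinear operators, weak type estimates, factorization}
\subjclass[2020]{Primary: 47H60, 47A63. Secondary: 42B20, 46B09}

\begin{document}

\begin{abstract}
Let $m\geq 2$, $1\le q_i<\infty$, $\frac1p=\sum_i\frac1{q_i}$ and $\frac1r=\sum_i\frac1{r_i}$. We prove that the inequality
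$$
\Big\|\Big(\sum_k|T(f^1_k,\dots,f^m_k)|^r\Big)^{1/r}\Big\|_{p,\infty}\le C\|T\|\prod_{i=1}^m\Big\|\Big(\sum_k|f^i_k|^{r_i}\Big)^{1/r_i}\Big\|_{q_i},
$$
known for multilinear Calder\'on-Zygmund operators, holds for every bounded multilinear operator $T\colon L^{q_1}\times\cdots\times L^{q_m}\to L^{p,\infty}$ if and only if $q_i<r_i<2$ for all $i$. We also settle the $L^1$ endpoint of the Marcinkiewicz-Zygmund theorem, in both the linear and the multilinear case. In particular, every operator of weak type $(1,1)$ has an extension with values in $\ell^{r_1}(\ell^{r_2}(\cdots\ell^{r_k}))$ if and only if $1<r_1\le\dots\le r_k\le2$. Weighted inequalities are given as applications.
\end{abstract}

\maketitle

\section{Introduction and main results}

Marcinkiewicz and Zygmund \cite{MZ} found that some vector-valued inequalities require no information on an operator other than its boundedness. If $r=2$ and $p,q<\infty$, or if $p,q<r<2$, then every bounded linear operator $T\colon L^q(\mu)\to L^p(\nu)$ satisfies
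\begin{equation}\label{linear}
\Big\|\Big(\sum_k|Tf_k|^r\Big)^{1/r}\Big\|_{L^p(\nu)}\le C\|T\|\,\Big\|\Big(\sum_k|f_k|^r\Big)^{1/r}\Big\|_{L^q(\mu)}.
\end{equation}
For $p,q,r\geq1$ the admissible triples were classified by Defant and Junge \cite{DJ}. Weak type versions, and their connection with weighted inequalities, can be found in \cite{GR,RT}.

For multilinear operators there are two natural forms of \eqref{linear}. We write them for operators of \emph{weak type}, that is, bounded $m$-linear maps
$$T\colon L^{q_1}(\mu_1)\times\cdots\times L^{q_m}(\mu_m)\to L^{p,\infty}(\nu),$$
and we denote by $|f|_r$ the pointwise $\ell^r$ norm of a finite family $f=(f_k)_k$. In the first form each variable has its own index:
\begin{equation}\label{multi}
\Big\|\Big(\sum_{k_1,\dots,k_m}|T(f^1_{k_1},\dots,f^m_{k_m})|^r\Big)^{1/r}\Big\|_{p,\infty}\le C\|T\|\prod_{i=1}^m\big\||f^i|_r\big\|_{q_i}.
\end{equation}
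In the second there is a single index, and $\frac1r=\frac1{r_1}+\dots+\frac1{r_m}$:
\begin{equation}\label{diag}
\Big\|\Big(\sum_{k}|T(f^1_{k},\dots,f^m_{k})|^r\Big)^{1/r}\Big\|_{p,\infty}\le C\|T\|\prod_{i=1}^m\big\||f^i|_{r_i}\big\|_{q_i}.
\end{equation}
The \emph{strong type} versions are obtained by replacing $L^{p,\infty}$ with $L^p$, both in the hypothesis on $T$ and in the conclusion. We call one of these inequalities \emph{universal} if it holds for all operators, measures and finite families, with a constant depending only on the exponents.

Inequality \eqref{multi} was studied by Carando, Mazzitelli and Ombrosi \cite{CMO}. Their applications to singular integrals rest on the following result, whose case $r=2$ is due to Grafakos and Martell \cite{GM}.

\begin{theorem}[{\cite[Proposition 5.3]{CMO}}]\label{known}
Let $0<p,q_1,\dots,q_m<\infty$. If $r=2$, or if $p,q_1,\dots,q_m<r<2$, then \eqref{multi} and its strong type version are universal.
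\end{theorem}

This leaves two questions. The first concerns \eqref{diag}, which is the inequality that one proves for multilinear Calder\'on-Zygmund operators by extrapolation \cite{CMP,GM}. As explained in \cite[Section 5]{CMO}, the H\"older relation in \eqref{diag} is the best possible one, and restricting \eqref{multi} to the diagonal gives a strictly weaker estimate. When is \eqref{diag} itself universal?

The second question concerns the endpoint $q_1=\dots=q_m=1$. For strong type and $p\geq1$, every $r\geq 1$ is admissible in \eqref{multi}, with constant one \cite[Section 2.4]{CMO}. That argument uses the triangle inequality in the target, so it says nothing about $L^{1,\infty}$ or $L^{1/m,\infty}$, where singular integrals take their values. Is the restriction $r\le2$ needed there? To our knowledge this has not been decided even for linear operators of weak type $(1,1)$.

We answer both questions. Our main result is the following.

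\begin{theorem}\label{main}
Let $m\geq2$, $1\le q_i<\infty$, $0<p<\infty$, $0<r_i\le\infty$ and $\frac1r=\sum_i\frac1{r_i}$.
\begin{enumerate}
\item[\rm(i)] If $q_i<r_i<2$ for all $i$, then \eqref{diag} and its strong type version are universal.
\item[\rm(ii)] If $\frac1p\geq\sum_i\frac1{q_i}$ and \eqref{diag} is universal, then $q_i<r_i<2$ for all $i$. If $\frac1p>\sum_i\frac1{q_i}$, the same conclusion holds when the strong type version is universal.
\end{enumerate}
\end{theorem}

Thus, in the scaling $\frac1p=\sum_i\frac1{q_i}$ of singular integrals, the classification for weak type is complete. The Hilbert space exponent, which is always admissible in Theorem~\ref{known}, is excluded here: \eqref{diag} is not universal if even one $r_i$ equals $2$.

Next we show that Theorem~\ref{known} is optimal when $p\le1\le q_i$. The essential new case is $q_1=\dots=q_m=1$ and $r>2$.

\begin{theorem}\label{endpoint}
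Let $m\geq1$, $1\le q_i<\infty$, $0<p\le1$ and $0<r\le\infty$. Then \eqref{multi} is universal if and only if $r=2$ or $\max_iq_i<r<2$. If $p<1$, the same is true for the strong type version, and for $r>2$ its best constant for families of $n$ functions is comparable to $n^{m(\frac12-\frac1r)}$.
\end{theorem}

In the linear case the method reaches beyond $\ell^r$. Say that a Banach space $X$ has the \emph{weak type extension property} if there is $C$ such that
$$\|(T\otimes\mathrm{id}_X)F\|_{L^{1,\infty}(X)}\le C\|T\|\,\|F\|_{L^1(X)}$$
for all linear $T$ of weak type $(1,1)$ and all $F\in L^1\otimes X$.

\begin{theorem}\label{banach}
\leavevmode
\begin{enumerate}
\item[\rm(i)] For $1\le r_j\le\infty$, the space $\ell^{r_1}(\ell^{r_2}(\cdots\ell^{r_k}))$ has the weak type extension property if and only if $1<r_1\le r_2\le\dots\le r_k\le2$.
\item[\rm(ii)] The space $\ell^2(X)$ has the property if and only if $X$ is isomorphic to a Hilbert space.
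\item[\rm(iii)] The Schatten class $S_r$, $1\le r\le\infty$, has the property if and only if $r=2$.
\end{enumerate}
\end{theorem}

The sufficiency of these conditions is known (see \cite{RT}); their necessity is the new part. It shows, for instance, that a UMD lattice of cotype $2$ need not have the property.

Let us indicate where the methods come from. Theorem~\ref{main}(i) combines Nikishin's exhaustion argument, in the multilinear form given by Grafakos and Kalton \cite{GK}, with multilinear Marcinkiewicz interpolation \cite{GK,Ja}. The point is that one exceptional set serves for a whole box of exponents, and interpolation inside the box turns weak estimates into strong ones. We include the proofs of both steps.

The negative results at $L^1$ come from a dimension-free weak type estimate for a discrete gradient. We were led to it by the dimension-free weak type bounds for Riesz transforms of Ouyang, Spector and Stockdale \cite{OSS}; the Gaussian version \cite{GuM} could replace our Corollary~\ref{projection}. Our proof is an elementary variant of the truncation argument of Boccardo and Gallou\"et \cite{BG}. Theorem~\ref{banach}(iii) uses the second order Gaussian estimate of Chen, Chewi, Lu and Zhang \cite{CCLZ}.

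Some problems remain. We do not classify \eqref{diag} when $\frac1p<\sum_i\frac1{q_i}$, nor its strong type version when $\frac1p\le\sum_i\frac1{q_i}$. We also have no description of all Banach spaces with the weak type extension property.

\subsection*{Structure of the article}
Section~\ref{sec-basic} contains the gradient estimate and the linear counterexamples. Theorem~\ref{main} is proved in Section~\ref{sec-main}, and Theorems~\ref{endpoint} and~\ref{banach} in Section~\ref{sec-endpoint}. Section~\ref{sec-appl} deals with weighted inequalities.

\subsection*{Notation}
Scalars are real and measures are $\sigma$-finite. We put $\|h\|_{p,\infty}=\sup_{\lambda>0}\lambda\,\nu(|h|>\lambda)^{1/p}$, and $h^*$ is the decreasing rearrangement of $|h|$. Unless stated otherwise, finite sets, such as $[n]=\{1,\dots,n\}$, carry the uniform probability. The coordinate functions on $\{-1,1\}^n$ are $x_1,\dots,x_n$, and the letters $\eps_k,\eps^i_k$ denote independent random signs. Constants $C$ depend only on the exponents and, in Section~\ref{sec-endpoint}, on the Banach space.

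\section{Basic estimates and linear examples}\label{sec-basic}

\subsection{Three facts on weak $L^p$}
We use H\"older's inequality in the form
\begin{equation}\label{W1}
\|h_1\cdots h_m\|_{p,\infty}\le C\prod_i\|h_i\|_{q_i,\infty},\qquad \frac1p=\sum_i\frac1{q_i}.
\end{equation}
Let $h(x,y)$ be a measurable function, where $x$ ranges over a space with measure $\nu$ and $y$ over a probability space $Y$. If $0<s<p<\infty$, then $L^{p/s,\infty}$ is normable, and therefore
\begin{equation}\label{W2}
\big\|\,\|h(x,\cdot)\|_{L^s(Y)}\big\|_{L^{p,\infty}(\nu)}\le C\,\big\|\,\|h(\cdot,y)\|_{L^{p,\infty}(\nu)}\big\|_{L^s(Y)}.
\end{equation}
If $p<a<\infty$ and $H(x)=\|h(x,\cdot)\|_{L^{a,\infty}(Y)}$, then on the product space
\begin{equation}\label{W3}
\|h\|_{p,\infty}\le C\|H\|_{L^{p,\infty}(\nu)}.
\end{equation}
Indeed, the measure of $\{|h|>\lambda\}$ is at most
$$\int\min\{1,(H/\lambda)^a\}\,d\nu=\int_0^1\nu(H>\lambda t^{1/a})\,dt\le\frac a{a-p}\,\lambda^{-p}\|H\|_{p,\infty}^p.$$

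\subsection{The discrete gradient}
Let $\Omega$ be a finite set. For $x\in\Omega^n$ and $a\in\Omega$, let $x^{i,a}$ be the point obtained by replacing the $i$-th coordinate of $x$ with $a$. Let $E_i$ be the average in the $i$-th coordinate, and put
$$
\nabla u(x)(i,a)=u(x^{i,a})-u(x),\qquad L=\sum_{i=1}^n(I-E_i),\qquad R=(I+L)^{-1}.
$$
We regard $\nabla u(x)$ as a function on $V=\{1,\dots,n\}\times\Omega$, where $V$ carries the counting measure in $i$ and the uniform probability in $a$.

\begin{proposition}\label{gradient}
Let $Y$ be a probability space and $\mathcal H$ a Hilbert space. Let $S$ be a linear map that is a contraction from $L^1(V)$ to $L^1(Y;\mathcal H)$ and from $L^2(V)$ to $L^2(Y;\mathcal H)$. Then the operator
$$Tf(x,y)=S[\nabla Rf(x)](y)$$
satisfies $\|Tf\|_{L^{1,\infty}(\Omega^n\times Y;\mathcal H)}\le10\,\|f\|_{L^1(\Omega^n)}$.
\end{proposition}

\begin{proof}
We have $e^{-tL}=\prod_i\big(e^{-t}I+(1-e^{-t})E_i\big)$, so $R=\int_0^\infty e^{-t}e^{-tL}\,dt$ is a contraction on $L^1$. Let $\|f\|_1=1$, $u=Rf$ and $\lambda>0$, and let $w$ be the truncation of $u$ to the interval $[-2\lambda,2\lambda]$. Since $uw\geq0$,
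$$
\frac12\,\E\int_V\nabla u\cdot\nabla w=\E(w\,Lu)=\E\big(w(f-u)\big)\le2\lambda.
$$
The product $\nabla u\cdot\nabla w$ is nonnegative everywhere. For $x$ in the set $A=\{|u|\le\lambda\}$ it is at least $|\nabla u|\min\{|\nabla u|,\lambda\}$. Write $\nabla u=v'+v''$, where $v'=\nabla u\cdot1_{\{|\nabla u|\le\lambda\}}$. Then
$$
\E\Big(1_A\big(\|v'\|_{L^2(V)}^2+\lambda\|v''\|_{L^1(V)}\big)\Big)\le4\lambda.
$$
If $\|Tf(x,y)\|>2\lambda$, then either $x\notin A$, or $x\in A$ and one of $\|Sv'\|$, $\|Sv''\|$ exceeds $\lambda$. By Chebyshev's inequality, the first event has probability at most $1/\lambda$ and the second at most $4/\lambda$.
\end{proof}

The Rademacher projection is not bounded on $L^1$ uniformly in the dimension. The proposition provides a substitute.

\begin{corollary}\label{projection}
For $1\le q<\infty$ and $n\geq1$ there is a linear operator
$$P=(P_1,\dots,P_n)\colon L^q(\{-1,1\}^n)\to L^{q,\infty}(\{-1,1\}^n;\ell^2_n),$$
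with norm bounded independently of $n$, such that $P1=0$ and $Px_k\equiv e_k$ for all $k$. If $q>1$, the function $Pf$ is constant.
\end{corollary}

\begin{proof}
For $q>1$ put $P_kf=\E(fx_k)$ and use Khintchine's inequality and duality. For $q=1$ take $\Omega=\{-1,1\}$, let $Y$ be a point, and put $Sv=\big(\frac12(v(i,1)-v(i,-1))\big)_i\in\ell^2_n$. This is a contraction on both $L^1(V)$ and $L^2(V)$. Since $R1=1$ and $Rx_k=x_k/2$, the operator $P=2T$ given by Proposition~\ref{gradient} has the required properties.
\end{proof}

\subsection{Linear counterexamples}

\begin{lemma}\label{examples}
Let $1\le q<\infty$ and $0<r\le\infty$, and assume one of the following:
$$
{\rm(a)}\ \ r\le q\le2\text{ and }r<2;\qquad{\rm(b)}\ \ q\le2<r;\qquad{\rm(c)}\ \ 2<q\le r.
$$
Then there are uniformly bounded linear operators $S_n\colon L^q\to L^{q,\infty}$, acting between probability spaces, and families $f=(f_k)_{k=1}^n$ with $|f|_r=1$, such that $|S_nf|_r\to\infty$ in probability.
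\end{lemma}

\begin{proof}
(a) Let $\theta_k$ be independent standard symmetric $q$-stable variables. For $f\in L^q([n])$ put $S_nf=n^{-1/q}\sum_kf(k)\theta_k$. This has the law of $\|f\|_q\theta_1$, and $\theta_1\in L^{q,\infty}$. For $f_k=1_{\{k\}}$,
$$|S_nf|_r=n^{\frac1r-\frac1q}\Big(\frac1n\sum_k|\theta_k|^r\Big)^{1/r}.$$
This tends to infinity by the law of large numbers, because either $r<q$ or $\E|\theta_1|^r=\infty$.

(b) Put $S_nf(x,i)=\sqrt n\,P_if(x)$ on $\{-1,1\}^n\times[n]$. Its $L^2$ norm in $i$ is $|Pf(x)|_2$. Hence $S_n$ is uniformly of weak type $(q,q)$, by \eqref{W3} if $q<2$ and directly if $q=2$. For $f_k=n^{-1/r}x_k$ we have
\begin{equation}\label{growth}
|S_nf|_r\equiv n^{\frac12-\frac1r}.
\end{equation}

(c) Let $\theta_k$ be independent and symmetric, with $\mathbb P(|\theta_k|>\lambda)=\lambda^{-q}$ for $\lambda\geq1$. By symmetry, Khintchine's inequality in $L^{2q}$, \eqref{W3} and the normability of $L^{q/2,\infty}$,
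$$\Big\|\sum_kv_k\theta_k\Big\|_{q,\infty}\le C\Big\|\Big(\sum_kv_k^2\theta_k^2\Big)^{1/2}\Big\|_{q,\infty}\le C|v|_2.$$
So the operators $S_nf=\sum_k\E(fx_k)\theta_k$ are uniformly bounded. For $f_k=n^{-1/r}x_k$ we get $|S_nf|_r\geq\big(\frac1n\sum_k|\theta_k|^q\big)^{1/q}\to\infty$.
\end{proof}

\section{The inequality with H\"older exponents}\label{sec-main}

\subsection{A factorization theorem}

\begin{proposition}\label{factor}
Let $m\geq2$, $1\le q_i<r_i<2$, $\frac1r=\sum_i\frac1{r_i}$ and $0<p<\infty$. Suppose that $\mu_1,\dots,\mu_m,\nu$ are probability measures and that $T$ is of weak type. Then there is a set $G$ with $\nu(G)\geq\frac12$ such that, for all $g^i\in L^{r_i}(\mu_i)$,
$$\|1_G\,T(g^1,\dots,g^m)\|_r\le C\|T\|\prod_{i=1}^m\|g^i\|_{r_i}.$$
\end{proposition}

\begin{proof}
We may assume $\|T\|=1$. In the first two steps we fix exponents $q_i\le t_i\le2$ and put $\frac1t=\sum_i\frac1{t_i}$.

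\emph{Step 1.} For all countable families,
\begin{equation}\label{sup}
\Big\|\sup_k|T(g^1_k,\dots,g^m_k)|\Big\|_{p,\infty}\le C_0\prod_{i=1}^m\Big(\sum_k\|g^i_k\|_{t_i}^{t_i}\Big)^{1/t_i}.
\end{equation}
It suffices to treat finite families. Put $\Gamma^i=\sum_k\eps^i_kg^i_k$ and $s=\frac12\min\{p,1\}$. The numbers $T(g^1_k,\dots,g^m_k)$ are among the coefficients of the multiple Rademacher sum $T(\Gamma^1,\dots,\Gamma^m)$. The multiple Khintchine inequality therefore gives, pointwise,
$$\sup_k|T(g^1_k,\dots,g^m_k)|\le C\big(\E|T(\Gamma^1,\dots,\Gamma^m)|^s\big)^{1/s}.$$
By \eqref{W2} and independence, the left side of \eqref{sup} is at most
$$C\prod_i\big(\E\|\Gamma^i\|_{q_i}^s\big)^{1/s}\le C\prod_i\big(\E\|\Gamma^i\|_{t_i}^{t_i}\big)^{1/t_i}.$$
Finally $\E|\Gamma^i|^{t_i}\le\sum_k|g^i_k|^{t_i}$, since $t_i\le2$.

\emph{Step 2.} Let $\eta=2^{-m-1}$ and $\Lambda=C_0\eta^{-1/p}$. We find a set $U$ with $\nu(U)\le\eta$ such that
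\begin{equation}\label{weakt}
\|1_{U^c}T(g^1,\dots,g^m)\|_{t,\infty}\le\Lambda\prod_i\|g^i\|_{t_i}.
\end{equation}
Call a set $B$ of positive measure \emph{bad} if there are $g^i$ with $\|g^i\|_{t_i}^{t_i}\le\nu(B)$ and $|T(g^1,\dots,g^m)|>\Lambda$ on $B$. Take a maximal disjoint family of bad sets. It is countable; let $U$ be its union. Applying \eqref{sup} to the functions attached to these sets gives $\Lambda\nu(U)^{1/p}\le C_0$, that is, $\nu(U)\le\eta$.

Now let $\|g^i\|_{t_i}=1$ and $B=\{|T(g^1,\dots,g^m)|>\lambda\}\setminus U$. If $\lambda\nu(B)^{1/t}>\Lambda$, the functions $\nu(B)^{1/t_i}g^i$ show that $B$ is bad, contrary to maximality. This proves \eqref{weakt}.

\emph{Step 3.} Choose $\delta>0$ so small that the $2^m$ tuples given by $\frac1{t_i}=\frac1{r_i}\pm\delta$ satisfy $q_i\le t_i\le2$. Let $G$ be the complement of the union of the corresponding sets $U$. Then $\nu(G)\geq\frac12$.

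Given $g^i$ with $\|g^i\|_{r_i}=1$, put for $j\in\Z$
$$g^i_j=g^i\,1_{\{(g^i)^*(2^{j+1})<|g^i|\le(g^i)^*(2^j)\}},\qquad a^i_j=2^{j/r_i}(g^i)^*(2^j).$$
Then $g^i=\sum_jg^i_j$ in $L^{q_i}$ and $\sum_j(a^i_j)^{r_i}\le2$. As $g^i_j$ is supported on a set of measure at most $2^{j+1}$, we also have $\|g^i_j\|_{t_i}\le2a^i_j2^{j(1/t_i-1/r_i)}$. Let $h=1_GT(g^1_{j_1},\dots,g^m_{j_m})$. By \eqref{weakt}, for every $l\in\Z$ and each of the $2^m$ tuples,
$$2^{l/r}h^*(2^l)\le C\prod_ia^i_{j_i}2^{(j_i-l)(1/t_i-1/r_i)}.$$
For each $l$ we choose the tuple that makes all the exponents nonpositive, and obtain
$$\|h\|_r^r\le\sum_l2^lh^*(2^l)^r\le C\sum_l\prod_i(a^i_{j_i})^r2^{-\delta r|j_i-l|}.$$
Since $m\geq2$ and $r_i<2$, we have $r<1$, so $\|\cdot\|_r^r$ is subadditive. The expansion of $T(g^1,\dots,g^m)$ in $j_1,\dots,j_m$ converges in measure, and Fatou's lemma gives
$$\|1_GT(g^1,\dots,g^m)\|_r^r\le C\sum_l\prod_ic^i_l,\qquad c^i_l=\sum_j(a^i_j)^r2^{-\delta r|j-l|}.$$
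By Young's inequality, the sequence $c^i$ has norm at most $C$ in $\ell^{r_i/r}$. Since $\sum_ir/r_i=1$, H\"older's inequality finishes the proof.
\end{proof}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Put $F_i=|f^i|_{r_i}$ and $H=\big(\sum_k|T(f^1_k,\dots,f^m_k)|^r\big)^{1/r}$. We may assume $\|F_i\|_{q_i}=1$. Let $E\subset\{H>\lambda\}$ have finite positive measure. Consider the probability measures $\tilde\mu_i=F_i^{q_i}\mu_i$ and $\tilde\nu=\nu|_E/\nu(E)$. With respect to them, the operator
$$\widetilde T(g^1,\dots,g^m)=T(g^1F_1,\dots,g^mF_m)|_E$$
is of weak type, with norm at most $\nu(E)^{-1/p}\|T\|$. The functions $g^i_k=f^i_k/F_i$ satisfy $\sum_k\|g^i_k\|_{L^{r_i}(\tilde\mu_i)}^{r_i}=1$. Let $G$ be the set given by Proposition~\ref{factor} for $\widetilde T$. Then, using H\"older's inequality in $k$,
$$
\frac{\lambda^r}2\le\int_GH^r\,d\tilde\nu\le C\|\widetilde T\|^r\sum_k\prod_i\|g^i_k\|_{L^{r_i}(\tilde\mu_i)}^r\le C\nu(E)^{-r/p}\|T\|^r.
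$$
Hence $\lambda\nu(E)^{1/p}\le C\|T\|$, which is \eqref{diag}.

Suppose now that $T$ is bounded into $L^p(\nu)$ and that $H\ne0$. The operator $H^{-1}T$ maps into the $L^p$ space of the probability measure $H^p\nu/\|H\|_p^p$, with norm at most $\|T\|/\|H\|_p$. For this operator and the given families, the left side of \eqref{diag} equals $1$. Therefore $\|H\|_p\le C\|T\|$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Put $\frac1{p_0}=\sum_i\frac1{q_i}$. On a probability space, $L^{p_0,\infty}$ embeds into $L^{p,\infty}$ if $p\le p_0$, and into $L^p$ if $p<p_0$. Thus either hypothesis has the following consequence. If operators $T$ between probability spaces are uniformly bounded into $L^{p_0,\infty}$ and $|f^i|_{r_i}\le C$, then the functions
$$H=\Big(\sum_k|T(f^1_k,\dots,f^m_k)|^r\Big)^{1/r}$$
cannot tend to infinity in probability. We test this on three sequences of operators. By symmetry, each conclusion about the first variable applies to all of them.

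\emph{Step 1. The pair $(q_1,r_1)$ satisfies none of the conditions of Lemma~\ref{examples}.} Otherwise take $S_n$ and $f$ from that lemma and put
$$T(f^1,\dots,f^m)=(S_nf^1)f^2\cdots f^m.$$
These operators are uniformly bounded by \eqref{W1}. Write $|S_nf_k|=|S_nf|_{r_1}\,\phi_k^{1/r_1}$ with $\phi_k\geq0$ and $\sum_k\phi_k=1$. If $r_1=\infty$, let instead $\phi_k$ be the indicator of the set where $k$ is the first index maximizing $|S_nf_k|$. Take $f^1_k=f_k$ and $f^i_k=\phi_k^{1/r_i}$ for $i\geq2$, with $\phi_k^0=1_{\{\phi_k>0\}}$. Then $H=|S_nf|_{r_1}$, which tends to infinity in probability, a contradiction.

\emph{Step 2. We have $r_1\geq q_1$.} Let the first variable live on $[n]$, the second on $\{-1,1\}^n$, and the others on one-point spaces. With $P$ from Corollary~\ref{projection} for $q=q_2$, put
$$T(f^1,\dots,f^m)(x,\eps)=f^3\cdots f^m\sum_{k=1}^n\eps_k\,n^{-1/q_1}f^1(k)\,P_kf^2(x).$$
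We have $n^{-1/q_1}|f^1(k)|\le\|f^1\|_{q_1}$. By Khintchine's inequality and \eqref{W3}, these operators are uniformly bounded into $L^{q_2,\infty}\subset L^{p_0,\infty}$. Take $f^1_k=1_{\{k\}}$, $f^2_k=n^{-1/r_2}x_k$ and $f^i_k=n^{-1/r_i}$ for $i\geq3$. Then $H\equiv n^{1/r_1-1/q_1}$, so $r_1\geq q_1$.

Step 2 and the exclusion of (c) show that $q_i\le2$ for all $i$. The exclusion of (a) and (b) then leaves, for each $i$, either $q_i<r_i<2$ or $r_i=2$.

\emph{Step 3. We have $r_1\neq2$.} Suppose $r_1=2$; we construct a paraproduct. Let $n=2^N$, and enumerate by $k\in[n]$ the dyadic subintervals of $[0,1)$ of length $2^{-N}$. For $0\le j\le N$, let $I_j(k)$ be the dyadic interval of length $2^{-j}$ containing the $k$-th one. For $y\in[0,1)$, let $j(k,y)$ be the largest $j$ with $y\in I_j(k)$. For fixed $y$ and $j<N$ there are exactly $2^{N-j-1}$ indices $k$ with $j(k,y)=j$.

Let $h_I$ be the Haar function with values $\pm1$ on $I$, and let $\Delta_j$ be the orthogonal projection onto the span of the $h_I$ with $|I|=2^{-j}$. With $P$ from Corollary~\ref{projection} for $q=q_1$, put
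$$B(f,g)(x,y,\eps)=\sum_{j=0}^{N-1}\ \sum_{k:\,j(k,y)=j}\eps_k\,2^{j/2}\,P_kf(x)\,\Delta_jg(y).$$
Its $L^2$ norm in $\eps$ is at most $Af(x,y)\,Qg(y)$, where
$$Af(x,y)^2=\max_j\,2^j\sum_{k:\,y\in I_j(k)}|P_kf(x)|^2,\qquad Qg=\Big(\sum_j|\Delta_jg|^2\Big)^{1/2}.$$
For fixed $x$, the function $Af(x,\cdot)^2$ is the dyadic maximal function of $n\sum_k|P_kf(x)|^21_{I_N(k)}$. Hence $\|Af(x,\cdot)\|_{2,\infty}\le|Pf(x)|_2$. It follows that $\|Af\|_{q_1,\infty}\le C\|f\|_{q_1}$, by \eqref{W3} if $q_1<2$, and because $Pf$ is constant if $q_1=2$. The dyadic square function $Q$ is of weak type $(q_2,q_2)$. Since $\frac1{q_1}+\frac1{q_2}>\frac12$, we conclude from \eqref{W1} and \eqref{W3} that
$$T(f^1,\dots,f^m)=B(f^1,f^2)f^3\cdots f^m$$
is bounded into $L^{p_0,\infty}$ uniformly in $N$. Here $f^2,\dots,f^m$ are functions of $y$.

Put $\phi_k(y)=2^{j(k,y)-N}/N$. The sum of $\phi_k(y)$ over the indices with $j(k,y)<N$ equals $\frac12$, and the full sum is at most $\frac32$. Take
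$$f^1_k=2^{-N/2}x_k,\qquad f^2_k=\sum_{j=0}^{N-1}\Big(\frac{2^{j-N}}N\Big)^{1/r_2}h_{I_j(k)},\qquad f^i_k=\phi_k^{1/r_i}\quad(i\geq3).$$
Summing a geometric series gives $|f^2_k|\le C\phi_k^{1/r_2}$, so $|f^i|_{r_i}\le C$ for all $i$. On the other hand, wherever $j(k,y)<N$,
$$|T(f^1_k,\dots,f^m_k)|=2^{(j(k,y)-N)/2}\,\phi_k^{\frac1r-\frac12}=\sqrt N\,\phi_k^{1/r}.$$
Thus $H\geq2^{-1/r}\sqrt N$ everywhere, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{endpoint} and~\ref{banach}}\label{sec-endpoint}

\begin{proof}[Proof of Theorem~\ref{endpoint}]
Sufficiency is Theorem~\ref{known}. If the condition fails, then for some $i$ the pair $(\min\{q_i,2\},r)$ satisfies (a) or (b) of Lemma~\ref{examples}. The operators $S_n$ of that lemma are uniformly bounded from $L^{q_i}$ to $L^{1,\infty}$. They are therefore uniformly bounded into $L^{p,\infty}$, and into $L^p$ if $p<1$. Letting the other variables range over one-point spaces, we see that the inequality is not universal.

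Let $p<1$ and $r>2$. The case $r=2$, together with $|f|_r\le|f|_2\le n^{1/2-1/r}|f|_r$, gives the upper bound $Cn^{m(1/2-1/r)}$. For the lower bound take $S_n$ from Lemma~\ref{examples}(b) with $q=1$, and consider $S_nf^1\otimes\cdots\otimes S_nf^m$ on the $m$-fold product space. Its norm into $L^p$ is bounded independently of $n$, and \eqref{growth} gives the claim.
\end{proof}

For Theorem~\ref{banach} we apply Proposition~\ref{gradient} with an alphabet whose size equals the dimension.

\begin{lemma}\label{transfer}
Let $1\le t\le\infty$ and suppose that $\ell^t(X)$ has the weak type extension property. Let $Y$ be a probability space and $A\colon L^2([n])\to L^2(Y)$ a contraction. Then every $\xi\colon[n]\to X$ of mean zero satisfies
$$\|(A\otimes\mathrm{id}_X)\xi\|_{L^{1,\infty}(Y;X)}\le Cn^{\frac1t-\frac12}\|\xi\|_{L^t([n];X)}.$$
\end{lemma}

\begin{proof}
Take $\Omega=[n]$. For a function $v$ on $V$, write $v_i=v(i,\cdot)$ and let $\bar v_i$ be its mean. Put $Sv(i,y)=\sqrt n\,A(v_i-\bar v_i)(y)$ on the probability space $[n]\times Y$. Then $\|Sv\|_2^2\le\sum_i\|v_i\|_{L^2(\Omega)}^2$, and
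$$\|Sv\|_1\le n^{-1/2}\sum_i\|v_i\|_{L^2(\Omega)}\le\sum_i\|v_i\|_{L^1(\Omega)},$$
because $\Omega$ has $n$ points. So the operator $T$ of Proposition~\ref{gradient} has weak type norm at most $10$.

Define $F\colon\Omega^n\to\ell^t(X)$ by $F(x)=(\xi(x_1),\dots,\xi(x_n))$. Then $\E\|F\|\le n^{1/t}\|\xi\|_{L^t(X)}$. Since $\xi$ has mean zero, $RF=F/2$, and
$$(T\otimes\mathrm{id})F(x,i,y)=\frac{\sqrt n}2\,e_i\otimes(A\otimes\mathrm{id}_X)\xi(y).$$
The extension property now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{banach}]
(i) Recall that $L^b$ embeds isometrically into $L^a$ for $1\le a\le b\le2$. If $1<r_1\le\dots\le r_k\le2$, the iterated space therefore embeds into $L^{r_1}$. Each of its finite-dimensional subspaces is then $2$-isomorphic to a subspace of $\ell^{r_1}$, and Theorem~\ref{known} with $m=p=q_1=1$ applies.

Conversely, the property passes to subspaces, so Theorem~\ref{endpoint} gives $1<r_j\le2$ for all $j$. It remains to show that $t\le s$ whenever $\ell^t(\ell^s)$ has the property. Apply Lemma~\ref{transfer} with
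$$X=\ell^s,\qquad\xi(a)=e_a-\frac1n\sum_{b=1}^ne_b,\qquad A\varphi=n^{-1/2}\sum_{a=1}^n\eps_a\varphi(a).$$
Then $\|\xi(a)\|\le2$ and $(A\otimes\mathrm{id})\xi=n^{-1/2}(\eps_a-\bar\eps)_a$, where $\bar\eps$ is the mean of the signs. For $n\geq8$ we have $|\bar\eps|\le\frac12$ with probability at least $\frac12$. Hence $n^{1/s-1/2}\le Cn^{1/t-1/2}$, and $t\le s$.

(ii) Spaces isomorphic to a Hilbert space have the property by Theorem~\ref{known}. Conversely, assume that $\ell^2(X)$ has it. Let $O$ be an orthogonal operator on $L^2([n])$, let $\xi\colon[n]\to X$ be nonzero with mean zero, and put $H(b)=\|(O\otimes\mathrm{id})\xi(b)\|$. Give $Y=\{H>0\}$ the probability with density $H^2/\|H\|_2^2$, and put $A\varphi=\|H\|_2H^{-1}O\varphi$. Then $A$ is a contraction, and $(A\otimes\mathrm{id})\xi$ has constant norm $\|H\|_2$. Lemma~\ref{transfer} with $t=2$ gives
$$\|(O\otimes\mathrm{id})\xi\|_{L^2(X)}\le C\|\xi\|_{L^2(X)}.$$
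This inequality is obvious for constant $\xi$, so it holds for all $\xi$. Thus all orthogonal matrices act with uniformly bounded norms on $\ell^2_n(X)$. By Kwapie\'n's theorem \cite{Kw}, this implies that $X$ is isomorphic to a Hilbert space.

(iii) The class $S_2$ is a Hilbert space, and $S_r$ contains $\ell^r$, so only $r<2$ needs an argument. Let $\mathcal N$ be the Ornstein-Uhlenbeck number operator for the standard Gaussian measure on $\R^d$. By \cite[Theorem 3.3]{CCLZ}, the map $f\mapsto\nabla^2\mathcal N^{-1}(f-\E f)$, with values in the Hilbert-Schmidt matrices, is of weak type $(1,1)$ with a constant independent of $d$.

Take $d=2n$, with variables $g,h\in\R^n$, and let $O$ be Haar distributed on the orthogonal group. The functions $\sqrt n\,O_{ab}$ are orthonormal. By \eqref{W3}, the operator
$$Tf(g,h,O)=\sqrt n\sum_{a,b}O_{ab}\,\partial_{g_a}\partial_{h_b}\mathcal N^{-1}(f-\E f)(g,h)$$
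is of weak type $(1,1)$ uniformly in $n$. The matrix-valued function $F=(g_ah_b)_{a,b}$ has rank one, so $\E\|F\|_{S_r}\le n$. Since $\mathcal NF=2F$, we get $(T\otimes\mathrm{id})F=\frac12\sqrt n\,O$, whose norm in $S_r$ is $\frac12n^{1/2+1/r}$. The extension property therefore forces $r\geq2$.
\end{proof}

\section{Applications}\label{sec-appl}

\subsection{Weighted vector-valued estimates}
The measures in Theorem~\ref{main} are arbitrary. Hence, for $q_i<r_i<2$, a weighted bound for a single tuple of weights gives \eqref{diag} for that same tuple, with the same dependence on the weights. This applies to the $A_{\vec q}$ estimates for multilinear Calder\'on-Zygmund operators in \cite{LOPTT}, including the weak type ones. Extrapolation \cite{CMP,GM,LMO} reaches more exponents $r_i$, but it requires estimates for a whole class of weights.

As an example we take the mixed weak type inequality of Li, Ombrosi and Picardi \cite{LOP}. It states that if $T$ is an $m$-linear Calder\'on-Zygmund operator, $w_1,\dots,w_m\in A_1$, $v\in A_\infty$ and $w=(w_1\cdots w_m)^{1/m}$, then $v^{-1}T$ is bounded from $L^1(w_1)\times\cdots\times L^1(w_m)$ to $L^{1/m,\infty}(wv^{1/m})$. Theorem~\ref{main}(i), applied to $v^{-1}T$, gives the following.

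\begin{corollary}
With $T$, $w_i$, $v$ and $w$ as above, let $m\geq2$, $1<r_i<2$ and $\frac1r=\sum_i\frac1{r_i}$. Then
$$\Big\|\frac1v\Big(\sum_k|T(f^1_k,\dots,f^m_k)|^r\Big)^{1/r}\Big\|_{L^{1/m,\infty}(wv^{1/m})}\le CK\prod_{i=1}^m\big\||f^i|_{r_i}\big\|_{L^1(w_i)},$$
where $K$ is the constant in the scalar inequality.
\end{corollary}

\subsection{The limit of Maurey-Nikishin factorization}
Let $T$ be a linear operator of weak type $(1,1)$ between probability spaces. For each $1<r\le2$ there is a weight $w>0$ such that $T$ maps $L^r$ boundedly into $L^r(w)$; see \cite[Chapter VI]{GR}. This fails beyond $r=2$, even for bounded functions.

\begin{corollary}
There is a linear operator of weak type $(1,1)$ between probability spaces that is not bounded from $L^\infty$ to $L^r(w)$ for any $2<r<\infty$ and any nonzero weight $w\geq0$.
\end{corollary}

\begin{proof}
Let $n_j=2^{j^2}$, and let $S_{n_j}$ be as in Lemma~\ref{examples}(b) with $q=1$. Form the product over $j\geq1$ of the input spaces, and also the product of the output spaces. Let $\Pi_j$ be the conditional expectation onto the $j$-th input factor, and put $T=\sum_j4^{-j}S_{n_j}\Pi_j$. This operator is of weak type $(1,1)$, since $\|\sum_jh_j\|_{1,\infty}\le\sum_j2^j\|h_j\|_{1,\infty}$.

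Let $x_1,\dots,x_{n_j}$ be the coordinate functions of the $j$-th factor. By \eqref{growth}, $\sum_k|Tx_k|^r\equiv4^{-jr}n_j^{r/2}$. If $T$ mapped $L^\infty$ into $L^r(w)$ with norm $M$, we would have $4^{-jr}n_j^{r/2}\int w\le M^rn_j$ for every $j$. Since $r>2$, this forces $w=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{CMO} D. Carando, M. Mazzitelli and S. Ombrosi, \emph{Multilinear Marcinkiewicz-Zygmund inequalities}, arXiv:1611.08284.

\bibitem{CCLZ} F. Chen, S. Chewi, J. Lu and M. S. Zhang, \emph{Sharp Gaussian divergence and Bernstein-Markov inequalities}, arXiv:2609.32851.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Extrapolation from $A_\infty$ weights and applications}, J. Funct. Anal. \textbf{213} (2004), 412--439.

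\bibitem{DJ} A. Defant and M. Junge, \emph{Best constants and asymptotics of Marcinkiewicz-Zygmund inequalities}, Studia Math. \textbf{125} (1997), 271--287.

\bibitem{GR} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, \emph{Weighted norm inequalities and related topics}, North-Holland, 1985.

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Some remarks on multilinear maps and interpolation}, Math. Ann. \textbf{319} (2001), 151--180.

\bibitem{GM} L. Grafakos and J. M. Martell, \emph{Extrapolation of weighted norm inequalities for multivariable operators and applications}, J. Geom. Anal. \textbf{14} (2004), 19--46.

\bibitem{GuM} C. E. Guti\'errez and J. Manfredi, \emph{A direct obstacle proof of a dimension-free weak-type $(1,1)$ bound for the Gaussian Riesz transforms}, arXiv:2610.26478.

\bibitem{Ja} S. Janson, \emph{On interpolation of multi-linear operators}, in: Function spaces and applications, Lecture Notes in Math. 1302, Springer, 1988, 290--302.

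\bibitem{Kw} S. Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. \textbf{44} (1972), 583--595.

\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, \emph{New maximal functions and multiple weights for the multilinear Calder\'on-Zygmund theory}, Adv. Math. \textbf{220} (2009), 1222--1264.

\bibitem{LMO} K. Li, J. M. Martell and S. Ombrosi, \emph{Extrapolation for multilinear Muckenhoupt classes and applications}, Adv. Math. \textbf{373} (2020), 107286.

\bibitem{LOP} K. Li, S. Ombrosi and B. Picardi, \emph{Weighted mixed weak-type inequalities for multilinear operators}, Studia Math. \textbf{244} (2019), 203--215.

\bibitem{MZ} J. Marcinkiewicz and A. Zygmund, \emph{Quelques in\'egalit\'es pour les op\'erations lin\'eaires}, Fund. Math. \textbf{32} (1939), 115--121.

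\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{RT} J. L. Rubio de Francia and J. L. Torrea, \emph{Vector extensions of operators in $L^p$ spaces}, Pacific J. Math. \textbf{105} (1983), 227--235.

\end{thebibliography}

\end{document}
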